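\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Cusp form coefficients on quadrics]{A short proof of cancellation for cusp form coefficients on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the integer zeros of size $X$ of a non-singular diagonal quaternary quadratic form, with the first coordinate weighted by the normalised Fourier coefficients of a holomorphic cusp form $f$ of weight $k$ and full level. Kumaraswamy bounded the resulting smooth sum by $O(X^{11/6+\ve})$. We give a short proof of his theorem, which also lowers the exponent $11/6$ to $3/2$. The only estimate for $f$ that we use is the boundedness of $y^{k/2}|f(x+iy)|$.
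\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Fourier coefficients of a cusp form are expected to cancel when they are summed over most sets defined by polynomials. For the values of a quadratic polynomial this was proved by Blomer~\cite{B}, and sharpened by Templier and Tsimerman~\cite{TT}. Here we consider a sum over the integer points of a quadric. Let
\[
F(\bs{x}) = A_1x_1^2+A_2x_2^2+A_3x_3^2+A_4x_4^2,
\]
where the $A_j$ are non-zero integers, and let $w$ be a smooth function supported in $[1/2,2]^4$. For a sequence $a(n)$, put
\[
N(a;X) = \sum_{\substack{\bs{x}\in\ZZ^4\\ F(\bs{x})=0}} w\left(\frac{\bs{x}}{X}\right)a(x_1).
\]
Heath-Brown~\cite{HB} evaluated $N(1;X)$ asymptotically, using the $\delta$-method of Duke, Friedlander and Iwaniec~\cite{DFI}. In particular, it is $O_{\ve}(X^{2+\ve})$.

Now let
\[
f(z)=\sum_{n\geq 1}\lambda(n)n^{\frac{k-1}{2}}e(nz)
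\]
be a holomorphic cusp form of weight $k$ for $SL_2(\ZZ)$. When $f$ is a Hecke eigenform, Kumaraswamy~\cite[Theorem 1.1]{K} proved that
\begin{equation}\label{eq:K}
N(\lambda;X)\ll_{\ve,f,F,w} X^{2-\frac16+\ve}.
\end{equation}
His argument combines the $\delta$-method with Voronoi summation, a stationary phase analysis of Mellin and Bessel transforms, Deligne's bound, and a subconvexity estimate of Weyl strength for $L(s,f\otimes\chi)$.

Recently, Guria, Sharma and Singh~\cite{GSS} gave an asymptotic formula for $N(a;X)$ with an essentially arbitrary sequence $a(n)$, for forms of non-square determinant which need not be diagonal. They use a large sieve for roots of quadratic congruences and Weil's bound for Kloosterman sums. Their error term contains $X^{7/8}\sum_{n\asymp X}|a(n)|$, so it does not yield~\eqref{eq:K}. We know of no earlier proof of~\eqref{eq:K} other than the original one.

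We shall prove a stronger bound using only Poisson summation and quadratic Gauss sums and integrals. The version of the $\delta$-method that we need is proved along the way.

\begin{theorem}\label{mainthm}
Let $F$, $w$ and $f$ be as above, with $f$ not necessarily an eigenform. There is a constant $C$, depending only on $F$, such that for $X\geq 3$ we have
\[
N(\lambda;X)\ll_{f,F,w} X^{\frac32}(\log X)^{C}.
\]
In particular,~\eqref{eq:K} holds for every $\ve>0$.
\end{theorem}

The theorem follows in a few lines from a mean value estimate in which no cusp form appears. For $W\in C_0^{\infty}(\RR^4)$ and $\beta\in\RR$, set
\[
G_W(\beta)=\sum_{\substack{\bs{x}\in\ZZ^4\\ F(\bs{x})=0}}W\left(\frac{\bs{x}}{X}\right)e(-\beta x_1).
\]

\begin{proposition}\label{meanvalue}
There is a constant $C$, depending only on $F$, such that for $X\geq 3$ we have
\[
\int_0^1|G_W(\beta)|\,d\beta\ll_{F,W} X(\log X)^{C}.
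\]
\end{proposition}

\begin{remark}
By orthogonality, Proposition~\ref{meanvalue} gives
\[
N(a;X)\ll X(\log X)^C\,\sup_{\beta\in\RR}\bigg|\sum_{n\leq 2X}a(n)e(\beta n)\bigg|
\]
for every sequence $a(n)$. For the M\"obius function, Davenport~\cite{Dav} showed that the supremum is $O_A(X(\log X)^{-A})$ for all $A>0$. Hence $N(\mu;X)\ll_A X^2(\log X)^{-A}$, whether or not the determinant of $F$ is a square.
\end{remark}

Let us describe the proof, and what it owes to earlier work. We first express $N(\lambda;X)$ as an integral of $f(\beta+i/X)$ against $G_W(\beta)$, and bound $f$ pointwise. This costs a factor $X^{1/2}$. It is a familiar step in the circle method, and amounts to a smooth form of Wilton's bound~\cite{W} for $\sum_{n\leq X}\lambda(n)e(\beta n)$. We then apply the $\delta$-method to $G_W(\beta)$, with Poisson summation in all four variables as in~\cite{HB}, and take absolute values. It remains to bound a Gaussian integral, and the average over $c_1$ of a complete exponential sum $S_q(\bs{c})$.

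Wilton's bound and this average of $|S_q(\bs{c})|$ already appear in~\cite[\S\S5--6]{K}. There they handle the terms in which $q$ is large and the dual form of $F$ does not vanish at $(0,c_2,c_3,c_4)$. Our contribution is to show that they suffice for all the terms, for two reasons. First, the oscillating weight in $x_1$ is removed in~\cite{K} by partial summation, which is expensive for small $q$. The integral over $\beta$ absorbs this oscillation, so Voronoi summation is not needed. Secondly, the average of $|S_q(\bs{c})|$ can be bounded with no condition on $c_2,c_3,c_4$ (Lemma~\ref{sums}). This removes the case that required subconvexity.

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$, $e_q(x)=e(x/q)$ and $\jt=(1+t^2)^{1/2}$. As in~\cite{K}, a vector with four entries is written $\bs{c}=(c_1,\bs{c}')$. We set $\Delta=A_1A_2A_3A_4$ and $F^{-1}(\bs{v})=\sum_j v_j^2/A_j$. A star restricts a sum to reduced residues, and a bar denotes the inverse of a residue class. The Fourier transform is $\widehat{V}(\bs{u})=\int V(\bs{x})e(-\bs{u}\cdot\bs{x})\,d\bs{x}$. Throughout, $X\geq 3$. Unless a subscript says otherwise, implied constants depend at most on $F$, $f$, $w$ and $W$.

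\section{Preliminaries}

\subsection{Cusp forms}
The function $y^{k/2}|f(x+iy)|$ is invariant under $SL_2(\ZZ)$, and tends to $0$ uniformly in $x$ as $y\to\infty$. It is therefore bounded on the upper half-plane, so that
\begin{equation}\label{eq:hecke}
f(\beta+i/X)\ll X^{\frac k2}\qquad(\beta\in\RR).
\end{equation}

\subsection{Some facts about Fourier transforms}
Let $V$ be a Schwartz function on $\RR^4$. We use Poisson summation in the form
\begin{equation}\label{eq:poisson}
\sum_{\bs{x}\equiv\bs{b}\bmod q}V(\bs{x})=q^{-4}\sum_{\bs{c}\in\ZZ^4}e_q(\bs{b}\cdot\bs{c})\,\widehat{V}(\bs{c}/q).
\end{equation}
For real $t\neq0$, the formula for the Fourier transform of an imaginary Gaussian (see~\cite[Theorem 7.6.1]{Ho}) gives
\begin{equation}\label{eq:fresnel}
\left|\int_{\RR^4} V(\bs{x})e(tF(\bs{x}))\,d\bs{x}\right|
=\frac{1}{4t^2|\Delta|^{1/2}}\left|\int_{\RR^4}\widehat{V}(\bs{v})\,e\left(-\frac{F^{-1}(\bs{v})}{4t}\right)d\bs{v}\right|.
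\end{equation}
Finally, let $H$ be a real quadratic form. Each derivative of $V(\bs{x})e(sH(\bs{x}))$ is bounded in $L^1$, uniformly for $|s|\leq1$. Integration by parts therefore gives
\begin{equation}\label{eq:parts}
\int_{\RR^4} V(\bs{x})e(sH(\bs{x})-\bs{u}\cdot\bs{x})\,d\bs{x}\ll_{V,H}\prod_{j=1}^4(1+|u_j|)^{-2}\qquad(|s|\leq 1).
\end{equation}

\section{Setting up the \texorpdfstring{$\delta$}{delta}-method}

Write $\delta(n)$ for the indicator function of $n=0$. The next lemma is a variant of the identity of~\cite{DFI} and~\cite[Theorem 1]{HB}, in a shape close to that of Marmon and Vishe~\cite[Proposition 1.2]{MV}. Its proof is the divisor switching argument of~\cite{DFI} with a weight in two variables, as in Getz~\cite{G} and Leung~\cite{L}. We take a Gaussian weight, which makes the kernel explicit and easy to bound.

\begin{lemma}\label{delta}
Let $\psi(r)=(r^2-\frac1{2\pi})e^{-\pi r^2}$ and $P(r)=\sum_{m\geq1}\psi(mr)$. There is a number $\kappa_X$ with $0<\kappa_X\ll1$ such that, for all $n\in\ZZ$,
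\begin{equation}\label{eq:delta}
\delta(n)=\frac{\kappa_X}{X^2}\sum_{q=1}^{\infty}\;\sumstar_{a\bmod q}e_q(an)\int_{\RR}P\left(\frac{q\jt}{X}\right)e\left(\frac{tn}{X^2}\right)dt.
\end{equation}
Moreover, $P(r)\ll e^{-r}$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $\Phi(x,y)=(x^2-y^2)e^{-\pi(x^2+y^2)}$, and define $\kappa_X$ by
\[
X/\kappa_X=\sum_{d\geq1}\Phi(d/X,0).
\]
All the terms are positive, and those with $X\leq d\leq 2X$ show that $\kappa_X\ll1$. We have
\begin{equation}\label{eq:switch}
\delta(n)=\frac{\kappa_X}{X}\sum_{\substack{d\geq1\\ d\mid n}}\Phi\left(\frac dX,\frac{n}{dX}\right),
\end{equation}
because for $n\neq0$ the involution $d\mapsto|n|/d$ changes the sign of the summand.

The Fourier transforms of $e^{-\pi y^2}$ and $y^2e^{-\pi y^2}$ are $e^{-\pi\xi^2}$ and $(\frac1{2\pi}-\xi^2)e^{-\pi\xi^2}$. Hence, for $x>0$,
\[
\Phi(x,y)=\int_{\RR}\psi\big(\sqrt{x^2+\xi^2}\,\big)e(\xi y)\,d\xi=x\int_{\RR}\psi(x\jt)e(txy)\,dt.
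\]
Insert this into~\eqref{eq:switch}, and detect the condition $d\mid n$ by $d^{-1}\sum_{b\bmod d}e_d(bn)$. This gives
\[
\delta(n)=\frac{\kappa_X}{X^2}\sum_{d=1}^{\infty}\sum_{b\bmod d}e_d(bn)\int_{\RR}\psi\left(\frac{d\jt}{X}\right)e\left(\frac{tn}{X^2}\right)dt,
\]
which converges absolutely since $\psi(r)\ll e^{-r}$. Writing $b/d=a/q$ in lowest terms, with $d=mq$, we obtain~\eqref{eq:delta}.

For $r\geq1$ we have $P(r)\ll\sum_{m\geq1}e^{-mr}\ll e^{-r}$. For $r<1$, note that $\psi(r)$ is the derivative of $-\frac{1}{2\pi}re^{-\pi r^2}$, so that $\int_0^\infty\psi(u)\,du=0$. Therefore
\[
|P(r)|=\bigg|\sum_{m\geq1}\frac1r\int_{(m-1)r}^{mr}\big(\psi(mr)-\psi(u)\big)\,du\bigg|\leq\int_0^\infty|\psi'(u)|\,du\ll1.\qedhere
\]
\end{proof}

\subsection{Applying Poisson summation}
Define
\begin{align*}
S_q(\bs{c})&=\sumstar_{a\bmod q}\;\sum_{\bs{b}\bmod q}e_q(aF(\bs{b})+\bs{b}\cdot\bs{c}),\\
I_t(\bs{u})&=\int_{\RR^4}W(\bs{x})e(tF(\bs{x})-\bs{u}\cdot\bs{x})\,d\bs{x}.
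\end{align*}
In the finite sum defining $G_W(\beta)$, we detect the equation by~\eqref{eq:delta} with $n=F(\bs{x})$. For each $q$ and $t$, we split $\bs{x}$ into classes $\bs{b}$ modulo $q$ and apply~\eqref{eq:poisson} with
\[
V(\bs{x})=W(\bs{x}/X)\,e\big(tF(\bs{x}/X)-\beta x_1\big).
\]
The result is
\begin{equation}\label{eq:expansion}
G_W(\beta)=\kappa_XX^2\sum_{q=1}^{\infty}q^{-4}\int_{\RR}P\left(\frac{q\jt}{X}\right)D_{q,t}(\beta)\,dt,
\end{equation}
where
\begin{equation}\label{eq:dual}
D_{q,t}(\beta)=\sum_{\bs{c}\in\ZZ^4}S_q(\bs{c})\,I_t\left(X\Big(\beta+\frac{c_1}{q}\Big),\frac{X\bs{c}'}{q}\right).
\end{equation}

\section{An integral estimate}

We need one bound for $I_t(\bs{u})$. It is of a standard kind; compare~\cite[Lemma 3.1]{HBP}.

\begin{lemma}\label{integral}
For all $t\in\RR$ and $\bs{u}\in\RR^4$ we have
\[
I_t(\bs{u})\ll\jt^{-2}\prod_{j=1}^4\left(1+\frac{|u_j|}{\jt}\right)^{-2}.
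\]
\end{lemma}

\begin{proof}
For $|t|\leq1$ this is~\eqref{eq:parts}. For $|t|>1$, apply~\eqref{eq:fresnel} with $V(\bs{x})=W(\bs{x})e(-\bs{u}\cdot\bs{x})$, so that $\widehat{V}(\bs{v})=\widehat{W}(\bs{v}+\bs{u})$. Replacing $\bs{v}$ by $\bs{v}-\bs{u}$ and expanding $F^{-1}(\bs{v}-\bs{u})$, we find that
\[
|I_t(\bs{u})|=\frac{1}{4t^2|\Delta|^{1/2}}\bigg|\int_{\RR^4}\widehat{W}(\bs{v})\,e\bigg(-\frac{F^{-1}(\bs{v})}{4t}+\sum_{j=1}^4\frac{u_jv_j}{2A_jt}\bigg)d\bs{v}\bigg|.
\]
The lemma now follows from~\eqref{eq:parts} with $V=\widehat{W}$, $H=-F^{-1}/4$ and $s=1/t$.
\end{proof}

\section{Exponential sums}

In terms of the Gauss sums $\mathcal{G}(s,c;q)=\sum_{b\bmod q}e_q(sb^2+cb)$, we have
\begin{equation}\label{eq:product}
S_q(\bs{c})=\sumstar_{a\bmod q}\;\prod_{j=1}^4\mathcal{G}(aA_j,c_j;q).
\end{equation}
Expanding the square shows that
\begin{equation}\label{eq:gaussbound}
|\mathcal{G}(s,c;q)|^2\leq\sum_{h\bmod q}\bigg|\sum_{b\bmod q}e_q(2shb)\bigg|=q\gcd(2s,q).
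\end{equation}
If $\gcd(2s,q)=1$, then completing the square and using Gauss's evaluation (see~\cite[Chapter 3]{IK}) gives
\begin{equation}\label{eq:gauss}
\mathcal{G}(s,c;q)=\epsilon_q\sqrt q\left(\frac sq\right)e_q(-\overline{4s}\,c^2),
\end{equation}
where $\epsilon_q\in\{1,i\}$ depends only on $q$.

The sum $S_q(\bs{c})$ depends only on $\bs{c}$ modulo $q$. Put
\[
T(q)=\max_{\bs{c}'\in\ZZ^3}\sum_{c_1\bmod q}|S_q(c_1,\bs{c}')|.
\]
The next lemma says that $T(q)$ is not much larger than $q^3$ on average.

\begin{lemma}\label{sums}
There is a constant $B$, depending only on $F$, such that for $0<\ve\leq1$ we have
\[
\sum_{q=1}^\infty\frac{T(q)}{q^{4+\ve}}\ll\ve^{-B}.
\]
\end{lemma}

\begin{proof}
Let $q=q_1q_2$ with $q_1,q_2$ coprime. Writing $a=q_2a_1+q_1a_2$ and $\bs{b}=q_2\bs{y}+q_1\bs{z}$, we have
\[
e_q(aF(\bs{b})+\bs{b}\cdot\bs{c})=e_{q_1}(a_1q_2^2F(\bs{y})+\bs{y}\cdot\bs{c})\,e_{q_2}(a_2q_1^2F(\bs{z})+\bs{z}\cdot\bs{c}).
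\]
Hence $S_q(\bs{c})=S_{q_1}(\bs{c})S_{q_2}(\bs{c})$, and $T(q)\leq T(q_1)T(q_2)$ by the Chinese remainder theorem. The series is thus at most $\prod_pE_p$, where
\[
E_p=1+\sum_{\ell\geq1}T(p^\ell)p^{-(4+\ve)\ell}.
\]
For every $q$, \eqref{eq:product} and~\eqref{eq:gaussbound} give $S_q(\bs{c})\ll q^3$, so that $T(q)\ll q^4$. It follows that $E_p\ll\ve^{-1}$. We use this for the finitely many primes $p\mid2\Delta$.

Now let $q=p^\ell$ with $p\nmid2\Delta$, and put $M=\sum_j\overline{A_j}c_j^2$. When~\eqref{eq:gauss} is inserted into~\eqref{eq:product}, the four symbols $(\frac aq)$ multiply to $1$, and a Ramanujan sum remains:
\[
|S_q(\bs{c})|=q^2\,\bigg|\sumstar_{a\bmod q}e_q(-\overline{4a}M)\bigg|\leq q^2\gcd(M,q).
\]
Fix any $\bs{c}'$, and let $0\leq h\leq\ell$. If $p^h\mid M$ both for $c_1=x$ and for $c_1=y$, then $p^h\mid(x-y)(x+y)$, and so $x\equiv\pm y\pmod{p^{\lceil h/2\rceil}}$. Thus $p^h\mid M$ for at most $2p^{\ell-\lceil h/2\rceil}$ classes $c_1$ modulo $q$. Consequently,
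\[
T(p^\ell)\leq p^{2\ell}\sum_{h=0}^{\ell}p^h\cdot2p^{\ell-\lceil h/2\rceil}\leq2(\ell+1)p^{4\ell-\lceil\ell/2\rceil}.
\]
Since $\sum_{\ell\geq1}2(\ell+1)p^{-\lceil\ell/2\rceil}\leq B_0/p$ for an absolute constant $B_0$, we get $E_p\leq1+B_0p^{-1-\ve}$. The product over $p\nmid2\Delta$ is therefore at most $\zeta(1+\ve)^{B_0}\ll\ve^{-B_0}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

\subsection{Proof of Proposition~\ref{meanvalue}}
Fix $q$ and $t$, and write $r=q\jt/X$. By~\eqref{eq:dual} and Lemma~\ref{integral},
\begin{multline*}
\int_0^1|D_{q,t}(\beta)|\,d\beta\ll\jt^{-2}\sum_{\bs{c}'\in\ZZ^3}\;\prod_{j=2}^4\left(1+\frac{|c_j|}{r}\right)^{-2}\\
\times\sum_{c_1\in\ZZ}|S_q(\bs{c})|\int_0^1\left(1+\frac{X|\beta+c_1/q|}{\jt}\right)^{-2}d\beta.
\end{multline*}
As $c_1$ runs through one residue class modulo $q$, the sum $S_q(\bs{c})$ stays fixed and the intervals $c_1/q+[0,1)$ tile the real line. The sum over $c_1$ is therefore at most
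\[
T(q)\int_{\RR}\left(1+\frac{X|\beta|}{\jt}\right)^{-2}d\beta=\frac{2\jt\,T(q)}{X}.
\]
Since $\sum_{c\in\ZZ}(1+|c|/r)^{-2}\leq1+2r$, we deduce that
\begin{equation}\label{eq:dualbound}
\int_0^1|D_{q,t}(\beta)|\,d\beta\ll\frac{T(q)(1+r)^3}{X\jt}.
\end{equation}

Let $0<\ve\leq1$. By Lemma~\ref{delta} we have $|P(r)|(1+r)^3\ll(1+r)^{-1}\leq r^{-\ve}$. Combining this with~\eqref{eq:expansion}, \eqref{eq:dualbound} and Lemma~\ref{sums}, we obtain
\[
\int_0^1|G_W(\beta)|\,d\beta\ll X^{1+\ve}\sum_{q=1}^\infty\frac{T(q)}{q^{4+\ve}}\int_{\RR}\frac{dt}{\jt^{1+\ve}}\ll\ve^{-B-1}X^{1+\ve}.
\]
The implied constants do not depend on $\ve$, so we may take $\ve=1/\log X$. This proves the proposition with $C=B+1$. \qed

\subsection{Deduction of the theorem}
Take
\[
W(\bs{x})=w(\bs{x})\,x_1^{-\frac{k-1}{2}}e^{2\pi x_1},
\]
which lies in $C_0^\infty(\RR^4)$ because $w$ is supported in $[1/2,2]^4$. For $n\geq1$, the Fourier expansion of $f$ gives
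\[
\int_0^1f(\beta+i/X)e(-\beta n)\,d\beta=\lambda(n)n^{\frac{k-1}{2}}e^{-2\pi n/X}.
\]
Set $n=x_1$, multiply by $W(\bs{x}/X)$ and sum over the integer zeros of $F$. We get
\[
N(\lambda;X)=X^{-\frac{k-1}{2}}\int_0^1f(\beta+i/X)\,G_W(\beta)\,d\beta.
\]
By~\eqref{eq:hecke} and Proposition~\ref{meanvalue},
\[
N(\lambda;X)\ll X^{\frac12}\int_0^1|G_W(\beta)|\,d\beta\ll X^{\frac32}(\log X)^C,
\]
which is the assertion of Theorem~\ref{mainthm}. \qed

\end{document}
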